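\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\varps}{{\varepsilon}}
\newcommand{\tens}{\otimes}
\newcommand{\htens}{\mathbin{\bar{\otimes}}}
\newcommand{\tenrep}{\boxtimes}
\newcommand{\To}{\longrightarrow}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\ad}{{\operatorname{ad}}}
\newcommand{\supp}{\operatorname{supp}}
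\newcommand{\spann}{\operatorname{span}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\title{Dimension flatness and coamenability of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kyed, the von Neumann algebra of a coamenable compact quantum group with tracial Haar state is dimension flat over the Hopf algebra of matrix coefficients. We prove the converse for all such quantum groups with exact reduced $C^*$-algebra, and more generally under a weaker condition which also holds for the dual of every discrete group. With coefficients in a $\mathrm{II}_1$-factor, dimension flatness characterizes coamenability without any exactness assumption. The proof embeds large free modules into small ones. This construction does not need a trace, and it extends the theorems of Bartholdi and Kielak from complex group algebras to quantum groups.
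\end{abstract}

\maketitle

\section*{Introduction}

L{\"u}ck proved in \cite[5.1]{luck98} that the von Neumann algebra $\mathscr{L}(\Gamma)$ of an amenable group $\Gamma$ is dimension flat over $\CC\Gamma$, and he conjectured that this property characterizes amenability; see \cite[5.14]{luck98} and \cite[6.48]{luck02}. His theorem was carried over to quantum groups by Kyed. Let $\GG=(A,\Delta)$ be a compact quantum group with tracial Haar state, let $A_0$ be its Hopf $*$-algebra, and let $A_\red$ and $M$ be the $C^*$-algebra and the von Neumann algebra generated by $A_0$ in the GNS representation. One says that $M$ is \emph{dimension flat} over $A_0$ if
\[
\dim_M\Tor_p^{A_0}(M,Z)=0
\]
for all left $A_0$-modules $Z$ and all $p\geq 1$. The main theorem of \cite{kyed} states that this is the case when $\GG$ is coamenable. A quantitative form was obtained by Kyed and Thom \cite{kyed-thom}, and Alekseev and Kyed \cite{alekseev-kyed} extended the result to algebras satisfying a F{\o}lner condition relative to a von Neumann subalgebra.

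In the opposite direction, the results known to us concern groups. Kyed and Petersen \cite{kyed-petersen} characterized amenability by dimension flatness of rings associated with measure preserving actions. Later, Bartholdi \cite{bartholdi} constructed for each non-amenable group an embedding of a free module of rank $n+1$ into one of rank $n$ over a group algebra. This is possible over any field \cite{kropholler-lorensen}, and over $\CC$ it implies L{\"u}ck's conjecture. In an appendix to \cite{bartholdi}, Kielak deduced that a group algebra without zero-divisors is an Ore domain only if the group is amenable.

The purpose of the present paper is to prove converses to Kyed's theorem. Our main result, Theorem \ref{main-thm}, yields the following two statements about a compact quantum group $\GG$ with tracial Haar state.
\begin{itemize}
\item \emph{$\GG$ is coamenable if and only if $A_\red$ is exact and $M$ is dimension flat over $A_0$.}
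\item \emph{Given any $\mathrm{II}_1$-factor $\cN$, the quantum group $\GG$ is coamenable if and only if $\cN\htens M$ is dimension flat over $\cN\odot A_0$.}
\end{itemize}
In the first statement, exactness of $A_\red$ can be replaced by a weaker condition that we call \emph{central exactness}. It is satisfied by the dual of every discrete group, exact or not, so the result contains L{\"u}ck's conjecture. We know of no compact quantum group that fails to be centrally exact. However, we have not been able to prove that the condition always holds, and for a quantum group violating it the converse with scalar coefficients remains open.

Both statements rest on Theorem \ref{embedding-thm}, in which the Haar state is arbitrary. For a centrally exact quantum group that is not coamenable, and any $\varps>0$, it provides an injective homomorphism
\[
A_0^{n}\To A_0^{n'} \qquad\text{with } n'\leq \varps n .
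\]
Among centrally exact quantum groups, coamenability is therefore a property of the ring $A_0$ alone. For instance, it holds whenever $A_0$ is noetherian or an Ore domain (Corollary \ref{ring-cor}).

The overall strategy is Bartholdi's. One finds a point in the support of a hypothetical kernel element that has few neighbours in the support, and uses a generic linear map to show that the coefficient at this point vanishes. For a group, there are only finitely many possible neighbour configurations, and so a generic map handles them all at once. For a quantum group, the configurations are subspaces of $\CC^{n_\alpha}\tens\CC^d$, where $d$ is fixed but the dimension $n_\alpha$ of the irreducible corepresentation $u^\alpha$ is unbounded, and a single matrix must be transversal to all of them. We obtain such a matrix by showing that the configurations generate an exact $C^*$-algebra and then applying a random matrix theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}.

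\vspace{0.3cm}
\paragraph{\emph{Structure.}}
Section \ref{prelim} collects the facts about compact quantum groups that we need. In Section \ref{order-section} we order the irreducible corepresentations of a non-coamenable quantum group so that each has few neighbours above it. Section \ref{exact-section} treats central exactness, and Section \ref{interlude} is an interlude on transversal matrices. The embeddings are constructed in Section \ref{embedding-section}, the main theorem is proved in Section \ref{main-section}, and Section \ref{example-section} contains examples.

\vspace{0.3cm}
\paragraph{\emph{Notation.}}
We write $\odot$ for algebraic tensor products, $\htens$ for von Neumann algebraic ones, and $\tens$ for Hilbert space and minimal $C^*$-algebraic ones. We put $\MM_n=\MM_n(\CC)$ and denote its non-normalized trace by $\Tr$. A finite von Neumann algebra always comes with a faithful, normal, tracial state. Modules are left modules, elements of free modules are rows, and matrices act on them from the right.

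\section{Preliminaries on compact quantum groups}\label{prelim}

General references for this section are \cite{woronowicz} and \cite{NT}. Let $\GG=(A,\Delta)$ be a compact quantum group with Haar state $h$, not necessarily tracial. As in \cite{kyed}, we assume that $A$ is separable. We regard $A_0\subseteq A_\red\subseteq M$ as algebras of operators on $H=L^2(A_0,h)$, and recall that $h$ is faithful on $M$. The quantum group is \emph{coamenable} if the counit is bounded for the norm of $A_\red$ \cite{BMT}.

By a corepresentation we mean an invertible matrix $u\in\MM_{n_u}(A_0)$ such that $\Delta(u_{ij})=\sum_k u_{ik}\tens u_{kj}$. Its character is $\chi(u)=\sum_i u_{ii}$, and tensor products are given by $(u\tenrep v)_{(i,k),(j,l)}=u_{ij}v_{kl}$. If $u$ is unitary, then $\bar u=(u_{ij}^*)$ is a corepresentation equivalent to a unitary one. In particular the transpose $u^t=(\bar u)^*$ is invertible.

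We call a unitary corepresentation $u$ \emph{self-conjugate} if $\bar u=XuX^{-1}$ for some invertible scalar matrix $X$. Transposing this identity gives $u^*=Cu^tC^{-1}$ with $C=(X^t)^{-1}$, and thus
\begin{align}\label{C-eq}
uCu^t=C .
\end{align}

Fix a complete family $(u^\alpha)_{\alpha\in I}$ of pairwise inequivalent, irreducible, unitary corepresentations, of sizes $n_\alpha$. The set $I$ is countable. We denote the index of the trivial corepresentation by $e$ and the conjugate of $\alpha$ by $\bar\alpha$. The coefficients $u^\alpha_{ij}$ form a basis for $A_0$, and the characters $\chi(u^\alpha)$ are orthonormal in $H$. For $E\subseteq I$ we put
\[
W_E=\spann_\CC\{u^\alpha_{ij}\mid \alpha\in E,\ 1\leq i,j\leq n_\alpha\}
\quad\text{and}\quad |E|=\sum_{\alpha\in E}n_\alpha^2 .
\]
If $V$ is a vector space and $z$ is a matrix with entries in $V\odot A_0$, then $\supp(z)$ is the smallest set $E$ such that all entries belong to $V\odot W_E$. It is finite.

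Let $u$ be a unitary corepresentation of size $d$. The multiplicity of $u^\beta$ in $u^\alpha\tenrep u$ is denoted $N_{\alpha,u}^\beta$, or $N_{\alpha,\gamma}^\beta$ if $u=u^\gamma$. For $E\subseteq I$, let
\[
P(\alpha,u,E)\in\MM_{n_\alpha}\tens\MM_d
\]
be the orthogonal projection onto the sum of those isotypic components of $w=u^\alpha\tenrep u$ whose type belongs to $E$. This projection $P$ commutes with $w$. The entries of $Pw$ lie in $W_E$, and those of $(1-P)w$ lie in $W_{I\setminus E}$.

Woronowicz's orthogonality relations associate a positive, invertible matrix $Q_u$ with each unitary corepresentation $u$. These matrices respect direct sums, tensor products and intertwiners, and passing to the conjugate corepresentation inverts the list of eigenvalues. They are all equal to the identity when $h$ is a trace. With $\dim_q(\alpha)=\Tr(Q_{u^\alpha})$ one has
\begin{align}\label{partial-trace}
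\big(\id\tens\Tr(Q_u\,\cdot\,)\big)P(\alpha,u,E)=\sum_{\beta\in E}N_{\alpha,u}^\beta\frac{\dim_q(\beta)}{\dim_q(\alpha)}\,1 .
\end{align}
For irreducible $u$ this can be found in \cite[Section 1]{VV}, and the general case follows by decomposing $u$.

Finally, we need one half of each of the Kesten and F{\o}lner criteria.

\begin{thm}[{\cite[4.4, 4.10]{kyed}}]\label{criteria}
Let $\GG$ be a compact quantum group.
\begin{itemize}
\item[(i)] If $\GG$ is not coamenable, there is a unitary corepresentation $u$ such that $n_u$ is not in the spectrum of $\frac12(\chi(u)+\chi(u)^*)\in A_\red$.
\item[(ii)] If $\GG$ is coamenable, then for every finite $S\subseteq I$ and every $\varps>0$ there are finite, non-empty sets $F\subseteq F'\subseteq I$ with $W_FW_S\subseteq W_{F'}$ and $|F'|<(1+\varps)|F|$.
\end{itemize}
\end{thm}

To get (ii) from the formulation in \cite{kyed}, let $F$ be a F{\o}lner set for $S\cup\bar S\cup\{e\}$ and let $F'$ be the union of $F$ and its boundary.

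\section{Non-coamenable Compact Quantum Groups}\label{order-section}

The normalized partial trace of $P(\alpha,u,E)$ should be thought of as the proportion of neighbours of $\alpha$ that belong to $E$. In the absence of coamenability, $I$ can be ordered so that only a small proportion of the neighbours of any element lie above it.

\begin{prop}\label{order-prop}
Assume that $\GG$ is not coamenable and let $\varps>0$. Then there exist a self-conjugate unitary corepresentation $u$ of some size $d$, an integer $m\geq 2$ with $2m\leq\varps d$, and a function $\psi\colon I\to\,]0,\infty[$ such that the projections
\[
P_\alpha=P\big(\alpha,u,\{\beta\in I\mid \psi(\beta)\geq\psi(\alpha)\}\big)
\]
satisfy $(\id\tens\Tr)P_\alpha\leq (m-1)1$ for all $\alpha\in I$.
\end{prop}

\begin{proof}
Choose $u_0$ as in Theorem \ref{criteria} (i). Let $v$ be the direct sum of $u_0$, a unitary corepresentation equivalent to $\bar u_0$, and the trivial corepresentation. Then $v$ is self-conjugate and $\chi(v)=\chi(u_0)+\chi(u_0)^*+1$. The spectrum of this element is a compact subset of $[2-n_v,n_v[$, so we can choose $\lambda$ with
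\[
\|\chi(v)\|_{A_\red}<\lambda<n_v .
\]

Consider the matrix $\Lambda=(N_{\alpha,v}^\beta)_{\alpha,\beta\in I}$. Taking adjoints in the identity $\chi(u^\alpha)\chi(v)=\sum_\beta N_{\alpha,v}^\beta\chi(u^\beta)$ shows that $\Lambda$ describes left multiplication by $\chi(v)$ on the orthonormal family $(\chi(u^{\bar\alpha}))_{\alpha\in I}$. Hence $\Lambda$ has norm less than $\lambda$ on $\ell^2(I)$. Pick a strictly positive $f\in\ell^2(I)$ and put $g=\sum_{r\geq0}\lambda^{-r}\Lambda^rf$. Then $g$ is strictly positive and $\Lambda g\leq\lambda g$ pointwise. We define
\[
\psi(\alpha)=\frac{g(\alpha)}{\dim_q(\alpha)} .
\]

Let $u$ be the $L$-th tensor power of $v$, where $L$ will be chosen below. It is self-conjugate of size $d=n_v^L$, and the numbers $N_{\alpha,u}^\beta$ are the entries of $\Lambda^L$. If $\psi(\beta)\geq\psi(\alpha)$, then $\dim_q(\beta)/\dim_q(\alpha)\leq g(\beta)/g(\alpha)$. Therefore \eqref{partial-trace} gives
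\begin{align}\label{weighted-bound}
\big(\id\tens\Tr(Q_u\,\cdot\,)\big)P_\alpha\leq \frac{(\Lambda^Lg)(\alpha)}{g(\alpha)}\,1\leq\lambda^L1 .
\end{align}

It remains to remove the weight $Q_u=Q_v^{\tens L}$. Fix $s$ with $1<s<n_v/\lambda$, and let $p$ be the spectral projection of $Q_u$ for the interval $]0,s^{-L}[$. Then $1\leq s^LQ_u+p$. Since $0\leq P_\alpha\leq1$, it follows from \eqref{weighted-bound} that
\[
(\id\tens\Tr)P_\alpha\leq t_L1,\qquad\text{where } t_L=(s\lambda)^L+\Tr(p).
\]
Because $v$ is self-conjugate, the eigenvalues of $\log Q_v$ have mean zero. The number $\Tr(p)/d$ is the probability that the average of $L$ independent, uniformly chosen eigenvalues of $\log Q_v$ is less than $-\log s$. By the weak law of large numbers this tends to zero as $L\to\infty$. So does $(s\lambda)^L/d$, while $d\to\infty$. Hence $m=\lceil t_L\rceil+1$ has the required properties for large $L$.
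\end{proof}

The next lemma connects the projections $P(\alpha,u,E)$ with linear equations over $A_0$. Let $V$ be a vector space and let $z=(z_1,\dots,z_d)\in(V\odot A_0)^d$. We expand its entries as
\[
z_a=\sum_{\alpha\in I}\sum_{i,j=1}^{n_\alpha}z_a^\alpha(i,j)\tens u^\alpha_{ij},\qquad z_a^\alpha(i,j)\in V .
\]

\begin{lem}\label{support-lem}
Let $u$ be a unitary corepresentation of size $d$, let $\alpha\in I$ and $E\subseteq I$, and put $P=P(\alpha,u,E)$.
\begin{itemize}
\item[(i)] If $\supp(zu)\subseteq E$, then for each $j$ the row $\zeta=(z^\alpha_a(i,j))_{(i,a)}$ satisfies $\zeta P=\zeta$.
\item[(ii)] If $\supp(zu^t)\subseteq E$, then for each $i$ the row $\zeta=(z^\alpha_a(i,j))_{(j,a)}$ satisfies $\zeta P^t=\zeta$.
\end{itemize}
\end{lem}

\begin{proof}
By applying linear functionals on $V$ we may assume that $V=\CC$. To prove (i), put $y=zu$. Then $\Delta(y_c)=\sum_{a,b}\Delta(z_a)(u_{ab}\tens u_{bc})$. Multiplying by $u^{-1}$ in the second leg, we get for each $b$ that
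\[
\sum_a\Delta(z_a)(u_{ab}\tens1)=\sum_c\Delta(y_c)\big(1\tens(u^{-1})_{cb}\big)\in W_E\odot A_0 .
\]
On the left hand side, the coefficient of the basis vector $u^\alpha_{kj}$ in the second leg is
\[
\sum_{i,a}z_a^\alpha(i,j)\,u^\alpha_{ik}u_{ab}=(\zeta w)_{(k,b)},\qquad\text{where } w=u^\alpha\tenrep u .
\]
Thus all entries of $\zeta w$ lie in $W_E$. The same is true for $\zeta Pw$, so the entries of $\zeta(1-P)w$ belong to $W_E\cap W_{I\setminus E}=\{0\}$. As $w$ is invertible, $\zeta(1-P)=0$.

For (ii) we use the opposite comultiplication $\Delta^{\operatorname{op}}$. It is multiplicative and maps $W_E$ into $W_E\odot W_E$, and the invertible matrices $u^t$ and $(u^\alpha)^t$ are corepresentations for it. Moreover $(u^\alpha)^t\tenrep u^t=w^t$ is invertible, and the entries of $P^tw^t$ and $(1-P^t)w^t$ lie in $W_E$ and $W_{I\setminus E}$ respectively. These are the only properties used above. Replacing $u^\alpha$ by $(u^\alpha)^t$ interchanges $i$ and $j$ in the expansion of $z$, so the same computation gives (ii).
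\end{proof}

\section{Central Exactness}\label{exact-section}

Recall that a $C^*$-algebra $B$ is \emph{exact} if the kernel of $B\tens D\to B\tens(D/J)$ equals $B\tens J$ for every closed ideal $J$ in a unital $C^*$-algebra $D$. Nuclear $C^*$-algebras are exact, and exactness passes to subalgebras, matrix algebras, finite direct sums and opposite algebras; see \cite{BO}.

Denote by $\hat M=\prod_{\alpha\in I}\MM_{n_\alpha}$ the von Neumann algebra of the discrete dual of $\GG$. It acts on $K=\bigoplus_\alpha\CC^{n_\alpha}$ and has centre $\ell^\infty(I)$. A unitary corepresentation $u$ of size $d$ and a family $(E_\alpha)_{\alpha\in I}$ of subsets of $I$ determine a projection
\begin{align}\label{P-eq}
P=\big(P(\alpha,u,E_\alpha)\big)_{\alpha\in I}\in\hat M\tens\MM_d=\MM_d(\hat M).
\end{align}

\begin{defi}\label{central-defi}
The quantum group $\GG$ is called centrally exact if, for all $u$ and $(E_\alpha)_{\alpha\in I}$, the entries $P_{ab}\in\hat M$ of the projection \eqref{P-eq} generate an exact unital $C^*$-algebra.
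\end{defi}

The name refers to the fact that the $P(\alpha,u,E)$ are the central projections in the intertwiner algebra of $u^\alpha\tenrep u$. Let $A_\ad\subseteq A_\red$ be the $C^*$-algebra generated by the products $u^\gamma_{ij}(u^\gamma_{kl})^*$ with $\gamma\in I$.

\begin{thm}\label{exact-thm}
The quantum group $\GG$ is centrally exact in each of the following cases.
\begin{itemize}
\item[(i)] The numbers $n_\alpha$ are bounded.
\item[(ii)] The $C^*$-algebra $A_\ad$ is exact. This holds in particular if $A_\red$ is exact.
\end{itemize}
\end{thm}

For the proof we use the adjoint action. Let $U=\bigoplus_\alpha u^\alpha$, which is a unitary on $K\tens H$, and put
\[
\delta(b)=U^*(b\tens1)U \qquad (b\in\hat M).
\]
For $c\in A_0$ we consider the vector functional $\omega_c=h(c\,\cdot\,)$ and the map $\Phi_c=(\id\tens\omega_c)\delta\colon\hat M\to\hat M$. This map has finite rank over the centre, in the following sense.

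\begin{lem}\label{rank-lem}
For each $c\in A_0$ there are $e_1,\dots,e_r\in\hat M$ and completely bounded maps $\varphi_1,\dots,\varphi_r\colon\hat M\to\ell^\infty(I)$ such that $\Phi_c(b)=\sum_{l=1}^re_l\varphi_l(b)$ for all $b\in\hat M$.
\end{lem}

\begin{proof}
The map $\Phi_c$ acts on each block $\MM_{n_\alpha}$ separately, with norm at most $\|\omega_c\|$, by the formula
\[
\Phi_c(b)_{ij}=\sum_{k,l}b_{kl}\,\omega_c\big((u^\alpha_{ki})^*u^\alpha_{lj}\big).
\]
Its rank on this block is thus the rank of the scalar matrix obtained by applying $\omega_c$ to the entries of $\overline{u^\alpha}\tenrep u^\alpha$. By the orthogonality relations, there is a finite set $F\subseteq I$ such that $\omega_c$ vanishes on $W_{I\setminus F}$. The rank is therefore at most $\sum_{\gamma\in F}N_{\bar\alpha,\alpha}^\gamma n_\gamma$. Frobenius reciprocity and a comparison of dimensions give $N_{\bar\alpha,\alpha}^\gamma=N_{\alpha,\gamma}^\alpha\leq n_\gamma$. So the rank is at most $r=|F|$, independently of $\alpha$.

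By Auerbach's lemma, the space $\Phi_c(\MM_{n_\alpha})$ has a basis $(e_{l,\alpha})_l$ of unit vectors whose dual functionals $(e'_{l,\alpha})_l$ have norm one. Extend both lists by zeros to length $r$, and put
\[
e_l=(e_{l,\alpha})_{\alpha\in I}\quad\text{and}\quad\varphi_l(b)=\big(e'_{l,\alpha}(\Phi_c(b_\alpha))\big)_{\alpha\in I}.
\]
The maps $\varphi_l$ are bounded and take values in a commutative $C^*$-algebra. Hence they are completely bounded.
\end{proof}

The way in which exactness is pulled back along $\delta$ in the following proof is a classical trick; compare \cite[1.28]{VV}.

\begin{proof}[Proof of Theorem \ref{exact-thm}]
In case (i), $\hat M$ is a finite direct sum of matrix algebras over commutative $C^*$-algebras, so all its $C^*$-subalgebras are exact.

Assume now that $A_\ad$ is exact. Let $P$ be as in \eqref{P-eq} and let $B$ be the unital $C^*$-algebra generated by its entries. A unitary change of basis in $\CC^d$ does not affect $B$, so we may assume that $u$ is block diagonal with irreducible blocks. Then $P_{ab}=0$ unless $a$ and $b$ belong to the same block. In leg numbering notation, $P_{(12)}$ commutes with $U_{(13)}u_{(23)}$. This means that $U_{(13)}^*P_{(12)}U_{(13)}=u_{(23)}P_{(12)}u_{(23)}^*$, and hence
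\[
\delta(P_{ab})=\sum_{a',b'}P_{a'b'}\tens u_{aa'}u_{bb'}^*\in B\odot A_\ad .
\]
So $\delta$ restricts to an injective $*$-homomorphism $B\to B\tens A_\ad$.

Let $J$ be a closed ideal in a unital $C^*$-algebra $D$, with quotient map $\pi$ and approximate unit $(f_\nu)$. For any unital $C^*$-algebra $B'$ and any $x\in B'\tens D$ we have
\begin{align}\label{unit-test}
x\in B'\tens J\quad\Longleftrightarrow\quad\lim_\nu\|x(1\tens(1-f_\nu))\|=0 .
\end{align}
Take $x\in B\tens D$ with $(\id\tens\pi)x=0$. We must show that $x\in B\tens J$.

Fix $c\in A_0$ and apply Lemma \ref{rank-lem}. The element $(\varphi_l\tens\id)x\in\ell^\infty(I)\tens D$ is annihilated by $\id\tens\pi$. As $\ell^\infty(I)$ is exact, it belongs to $\ell^\infty(I)\tens J$. Summing over $l$ and using \eqref{unit-test}, we obtain
\begin{align}\label{slice-eq}
(\Phi_c\tens\id)x\in(B\tens D)\cap(\hat M\tens J)=B\tens J .
\end{align}

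Now view $y=(\delta\tens\id)x$ as an element of $(B\tens D)\tens A_\ad$. Let $\tilde y$ be its image in $\tilde D\tens A_\ad$, where $\tilde D=(B\tens D)/(B\tens J)$. By \eqref{slice-eq} we have $(\id\tens\omega_c)\tilde y=0$ for all $c\in A_0$. The functionals $\omega_c$ separate the points of $A_\ad$ since $h$ is faithful, and product functionals separate the points of a minimal tensor product. Hence $\tilde y=0$, and exactness of $A_\ad$ gives $y\in(B\tens J)\tens A_\ad$. Since $\delta\tens\id$ is isometric, it follows that
\[
\|x(1\tens(1-f_\nu))\|=\|y(1\tens(1-f_\nu)\tens1)\|\To0 ,
\]
and therefore $x\in B\tens J$.
\end{proof}

\section{An Interlude}\label{interlude}

This section does not involve quantum groups. It is based on the following lower bound for Gaussian matrices with operator coefficients.

\begin{thm}[{\cite[8.7]{HT}}]\label{HT-thm}
Let $a_1,\dots,a_r\colon K_1\to K_2$ be bounded operators between Hilbert spaces such that $\sum_ia_i^*a_i=c1$ for some $c>1$ and $\sum_ia_ia_i^*\leq1$. Assume that the operators $a_i^*a_j$ generate an exact $C^*$-algebra. For each $k$, let $Y_1^{(k)},\dots,Y_r^{(k)}$ be $k\times k$ matrices whose entries are independent, centred, complex Gaussian variables of variance $1/k$, and put $S_k=\sum_ia_i\tens Y_i^{(k)}$. Then almost surely
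\[
\liminf_{k\to\infty}\ \min\sigma(S_k^*S_k)\geq(\sqrt c-1)^2 ,
\]
where $\sigma$ denotes the spectrum.
\end{thm}

\begin{defi}
Let $K$ be a Hilbert space, let $P$ be a projection on $K\tens\CC^d$ and let $\cN$ be a finite von Neumann algebra. A matrix $Y\in\MM_{m,d}(\cN)$ is called transversal to $P$ if the operator
\[
1\tens Y\colon K\tens\CC^d\tens L^2(\cN)\To K\tens\CC^m\tens L^2(\cN)
\]
is injective on the range of $P\tens1$.
\end{defi}

A matrix is transversal to a direct sum of projections exactly when it is transversal to each summand. If $K=\CC^r$, if $Y$ is transversal to $P$ and if $\zeta\in\cN^{rd}$ is a row, then applying the definition to the column $\zeta^*$ shows that
\begin{align}\label{row-eq}
\zeta P=\zeta\ \text{ and }\ \zeta(1\tens Y^*)=0\quad\Longrightarrow\quad\zeta=0 .
\end{align}

\begin{lem}\label{matrix-lem}
Let $B\subseteq B(K)$ be an exact unital $C^*$-algebra, let $m\geq2$, and let $P\in B\tens\MM_d$ be a projection with $(\id\tens\Tr)P\leq(m-1)1$. Then there exist $k\in\NN$ and a matrix $Y\in\MM_{m,d}(\MM_k)$ that is transversal to $P$.
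\end{lem}

\begin{proof}
We may assume that $P\neq0$. Let $K_1$ be the range of $P$, put $K_2=K\tens\CC^m$, and let $e_{ib}$ be the matrix units of $\MM_{m,d}(\CC)$. Define
\[
a_{ib}=(m-1)^{-1/2}(1\tens e_{ib})\big|_{K_1}\colon K_1\To K_2 .
\]
Then
\[
\sum_{i,b}a_{ib}^*a_{ib}=\frac{m}{m-1}1_{K_1}
\quad\text{and}\quad
\sum_{i,b}a_{ib}a_{ib}^*=\frac1{m-1}\Big(\sum_bP_{bb}\Big)\tens1\leq1_{K_2}.
\]
The products $a_{ib}^*a_{jc}$ belong to the exact $C^*$-algebra $P(B\tens\MM_d)P$. By Theorem \ref{HT-thm} there are $k\in\NN$ and $Y_{ib}\in\MM_k$ such that $\sum_{i,b}a_{ib}\tens Y_{ib}$ is bounded below on $K_1\tens\CC^k$. Since $L^2(\MM_k)$ is a direct sum of copies of $\CC^k$, the matrix $Y=(Y_{ib})$ is transversal to $P$.
\end{proof}

When $\MM_k$ is replaced by a $\mathrm{II}_1$-factor, countably many finite dimensional projections can be handled without any exactness assumption.

\begin{lem}\label{factor-lem}
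Let $m\geq2$ and consider a countable family of projections $P_j\in\MM_{r_j}\tens\MM_d$ with $(\id\tens\Tr)P_j\leq(m-1)1$. For every $\mathrm{II}_1$-factor $\cN$ there is a matrix $Y\in\MM_{m,d}(\cN)$ that is transversal to all the $P_j$.
\end{lem}

\begin{proof}
By Baire's theorem, it suffices to show that the matrices transversal to a single such projection $P\in\MM_r\tens\MM_d$ form a dense $G_\delta$-set in the Banach space $\MM_{m,d}(\cN)$.

A matrix $Y$ is transversal to $P$ if and only if the positive operator
\[
X_Y=P(1\tens Y^*Y)P+1-P\in\MM_{rd}(\cN)
\]
is injective. Writing $\tau$ for the trace on $\MM_{rd}(\cN)$, this happens if and only if $\inf_{l\in\NN}\tau((1+lX_Y)^{-1})=0$. Each term depends continuously on $Y$, so the condition defines a $G_\delta$-set.

To prove density, apply Lemma \ref{matrix-lem} with $B=\MM_r$ to get a transversal matrix $Y_0\in\MM_{m,d}(\MM_k)$. By linear algebra there is a matrix $L$ over $\MM_k$ with $L(1\tens Y_0)P=P$. Embed $\MM_k$ unitally in $\cN$ and let $Y\in\MM_{m,d}(\cN)$ be arbitrary. If $s\in\CC$ and $Y+sY_0$ is not transversal to $P$, then there is a non-zero vector $\xi=P\xi$ with $(1\tens(Y+sY_0))\xi=0$. Hence
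\[
L(1\tens Y)\xi=-s\xi .
\]
The eigenspaces of $L(1\tens Y)\in\MM_{rd}(\cN)$ are linearly independent right Hilbert $\cN$-submodules of $L^2(\cN)^{rd}$, so their dimensions add up to at most $rd$. Only countably many of them can be non-zero. Thus $Y+sY_0$ is transversal to $P$ for arbitrarily small $s$.
\end{proof}

\section{Embeddings of Free Modules}\label{embedding-section}

We now combine the three previous sections. The Haar state is still allowed to be non-tracial.

\begin{thm}\label{embedding-thm}
Assume that $\GG$ is not coamenable and let $\varps>0$. There is a finite set $S\subseteq I$ for which the following statements hold. In each of them, $n$ and $n'$ are positive integers with $n'\leq\varps n$.
\begin{itemize}
\item[(i)] If $\GG$ is centrally exact, there are $n,n'$ and $T\in\MM_{n,n'}(W_S)$ such that $z\mapsto zT$ is injective on $A_0^n$.
\item[(ii)] For every finite $F\subseteq I$ there are $n,n'$ and $T\in\MM_{n,n'}(W_S)$ such that $z\mapsto zT$ is injective on $W_F^n$.
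\item[(iii)] For every $\mathrm{II}_1$-factor $\cN$ there are $n,n'$ and $T\in\MM_{n,n'}(\cN\odot W_S)$ such that $z\mapsto zT$ is injective on $(\cN\odot A_0)^n$.
\end{itemize}
\end{thm}

\begin{proof}
Let $u$, $d$, $m$, $\psi$ and $(P_\alpha)_{\alpha\in I}$ be as in Proposition \ref{order-prop}, let $C$ be as in \eqref{C-eq}, and put $S=\supp(u)\cup\{e\}$. Define
\[
R_\alpha=P_\alpha\oplus P_\alpha^t\in(\MM_{n_\alpha}\oplus\MM_{n_\alpha})\tens\MM_d .
\]
The partial trace of $P_\alpha^t$ is the transpose of that of $P_\alpha$, so we have $(\id\tens\Tr)R_\alpha\leq(m-1)1$. Given a finite von Neumann algebra $\cN$ and $Y\in\MM_{m,d}(\cN)$, we form the block matrix
\[
T_Y=\big(\,Y^*\quad uCY^*\,\big)\in\MM_{d,2m}(\cN\odot W_S).
\]
All three statements will follow from this claim:

\vspace{0.2cm}
\noindent\emph{Let $z\in(\cN\odot A_0)^d$ satisfy $zT_Y=0$, and put $E=\supp(z)\cup\supp(zu)$. If $Y$ is transversal to $R_\alpha$ for all $\alpha\in E$, then $z=0$.}
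\vspace{0.2cm}

To prove the claim, put $y=zuC$. By assumption and by \eqref{C-eq},
\[
zY^*=0,\qquad yY^*=0\qquad\text{and}\qquad yu^t=zC .
\]
As $C$ is an invertible scalar matrix, $\supp(y)=\supp(zu)$ and $\supp(yu^t)=\supp(z)$. Suppose that $z\neq0$. Then $E$ is finite and non-empty, and we choose $\alpha\in E$ with $\psi(\alpha)$ minimal. Both $zu$ and $yu^t$ are then supported in $\{\beta\mid\psi(\beta)\geq\psi(\alpha)\}$.

Fix $j$ and consider the row $\zeta=(z_a^\alpha(i,j))_{(i,a)}$. Lemma \ref{support-lem} (i) gives $\zeta P_\alpha=\zeta$, and comparing coefficients in $zY^*=0$ gives $\zeta(1\tens Y^*)=0$. Hence $\zeta=0$ by \eqref{row-eq}. Since $j$ was arbitrary, $\alpha\notin\supp(z)$.

Similarly, for fixed $i$, the row $\eta=(y_a^\alpha(i,j))_{(j,a)}$ satisfies $\eta P_\alpha^t=\eta$ by Lemma \ref{support-lem} (ii), and $\eta(1\tens Y^*)=0$. Hence $\eta=0$, and so $\alpha\notin\supp(y)$. This contradicts $\alpha\in E$, and the claim is proved.

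For (iii), Lemma \ref{factor-lem} provides $Y\in\MM_{m,d}(\cN)$ transversal to every $R_\alpha$. We take $T=T_Y$, $n=d$ and $n'=2m$.

For (i), let $B\subseteq\hat M$ be the exact unital $C^*$-algebra generated by the entries of $(P_\alpha)_{\alpha\in I}$. Blockwise transposition maps $B$ onto a $C^*$-algebra $B^t$ isomorphic to $B^{\operatorname{op}}$, and $(R_\alpha)_{\alpha\in I}$ is a projection in $(B\oplus B^t)\tens\MM_d$. By Lemma \ref{matrix-lem} there is a $Y\in\MM_{m,d}(\MM_k)$ transversal to every $R_\alpha$. Let $T$ be $T_Y$, viewed as a matrix over $A_0$ with $n=dk$ rows and $n'=2mk$ columns. If $z\in A_0^n$ and $zT=0$, then adding $k-1$ zero rows to $z$ gives an element of $(\MM_k\odot A_0)^d$ that has the same support and is annihilated by $T_Y$. The claim shows that $z=0$.

For (ii), choose a finite set $F'\supseteq F$ with $W_FW_S\subseteq W_{F'}$. Apply Lemma \ref{matrix-lem} to the projection $(R_\alpha)_{\alpha\in F'}$, whose entries lie in a finite dimensional $C^*$-algebra, and define $T$ as in (i). If $z$ is supported in $F$ then $E\subseteq F'$, so the claim applies again.
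\end{proof}

A ring $R$ satisfies the \emph{strong rank condition} if there is no injective module homomorphism $R^{n+1}\to R^n$ for any $n\in\NN$.

\begin{cor}\label{ring-cor}
Let $\GG$ be a centrally exact compact quantum group. Then $\GG$ is coamenable if and only if $A_0$ satisfies the strong rank condition. In particular:
\begin{itemize}
\item[(i)] If $A_0$ is noetherian, then $\GG$ is coamenable.
\item[(ii)] If $A_0$ is a domain, then it is an Ore domain if and only if $\GG$ is coamenable.
\end{itemize}
\end{cor}

\begin{proof}
If $\GG$ is not coamenable, the strong rank condition fails by Theorem \ref{embedding-thm} (i). Assume that $\GG$ is coamenable, and let $T\in\MM_{n+1,n}(A_0)$. Apply Theorem \ref{criteria} (ii) with $S=\supp(T)$ and $\varps=1/n$. Then $T$ maps $W_F^{n+1}$ into the space $W_{F'}^n$, which has smaller dimension, so $T$ has a non-zero kernel.

An embedding $R^{n+1}\to R^n$ can be iterated to give an infinite direct sum of copies of $R$ inside $R^n$, so non-zero noetherian rings satisfy the strong rank condition. So do Ore domains, because their skew fields of fractions are flat. On the other hand, a domain $R$ that is not left Ore contains a left ideal $Ra\oplus Rb\simeq R^2$. The involution of $A_0$ interchanges the left and right versions of these conditions.
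\end{proof}

For group algebras, Corollary \ref{ring-cor} is due to Bartholdi and Kielak \cite{bartholdi} and to Kropholler and Lorensen \cite{kropholler-lorensen}. The counting argument in the coamenable case goes back to Tamari. It was used in \cite[3.4]{kyed-thom} to prove the ``if'' part of (ii) for tracial Haar states.

\section{A Non-vanishing Result}\label{main-section}

From now on the Haar state is assumed to be a trace. We use L{\"u}ck's dimension function, for which we refer to \cite[Chapter 6]{luck02}. It is additive on short exact sequences and continuous under directed unions. For a submodule of a finitely generated free module, it agrees with the Murray--von Neumann dimension of the $L^2$-closure.

For a finite von Neumann algebra $(\cN,\tau)$ we put $\cA=\cN\odot A_0$ and $\cM=\cN\htens M$, the latter with the trace $\tau\tens h$. Dimension flatness of $\cM$ over $\cA$ is defined as in the introduction. For $T\in\MM_{n,n'}(\cA)$ and a subspace $V\subseteq\cM$ we write $\ker_V(T)=\{z\in V^n\mid zT=0\}$. Extending $T$ to a free resolution of its cokernel shows that
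\begin{align}\label{tor-eq}
\Tor_1^{\cA}\big(\cM,\cA^{n'}/\cA^nT\big)\simeq\ker_\cM(T)\big/\cM\ker_\cA(T).
\end{align}
This suggests the following uniform version of dimension flatness.

\begin{defi}
We say that $M$ is uniformly dimension flat over $A_0$ if for every finite $S\subseteq I$ and every $\varps>0$ there is a finite $F\subseteq I$ such that
\[
\dim_M\big(\ker_M(T)\big/M\ker_{W_F}(T)\big)\leq\varps n
\]
for all $n,n'\in\NN$ and all $T\in\MM_{n,n'}(W_S)$.
\end{defi}

\begin{thm}\label{main-thm}
For a compact quantum group $\GG$ with tracial Haar state, the following are equivalent.
\begin{itemize}
\item[(i)] $\GG$ is coamenable.
\item[(ii)] $\cN\htens M$ is dimension flat over $\cN\odot A_0$ for every finite von Neumann algebra $\cN$.
\item[(iii)] $\cN\htens M$ is dimension flat over $\cN\odot A_0$ for some $\mathrm{II}_1$-factor $\cN$.
\item[(iv)] $M$ is uniformly dimension flat over $A_0$.
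\item[(v)] $M$ is dimension flat over $A_0$, and $A_\red$ is exact.
\item[(vi)] $M$ is dimension flat over $A_0$, and $\GG$ is centrally exact.
\end{itemize}
\end{thm}

The proof has two parts. Part I derives the remaining conditions from (i). These implications are essentially known \cite{kyed,kyed-thom,alekseev-kyed}, and we include the argument for completeness. Part II contains the new implications.

\begin{proof}[Proof of Theorem \ref{main-thm}]
\mbox{}
\begin{center}\textsc{Part I}\end{center}
Assume that $\GG$ is coamenable, and let $(\cN,\tau)$ be a finite von Neumann algebra. We first show that if $E\subseteq I$ is finite and $X\subseteq(\cN\odot W_E)^n$ is an $\cN$-submodule, then
\begin{align}\label{dim-eq}
\dim_\cN X\leq|E|\dim_\cM(\cM X).
\end{align}
Let $p\leq q$ be the projections onto the closures of $X$ and $\cM X$ in $L^2(\cM)^n$. The projection $q$ is given by right multiplication by a matrix $(q_{ij})\in\MM_n(\cM)$. List the orthonormal basis $\{\sqrt{n_\alpha}u^\alpha_{ij}\mid\alpha\in E\}$ of $W_E$ as $b_1,\dots,b_{|E|}$. By unitarity of the $u^\alpha$ we have $\sum_lb_l^*b_l=|E|1$. Let $\xi_{l,i}$ be the row with $1\tens b_l$ in position $i$ and zeros elsewhere. Then
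\begin{align*}
\dim_\cN X&=\sum_{l,i}\ip{p\xi_{l,i}}{\xi_{l,i}}\leq\sum_{l,i}\ip{q\xi_{l,i}}{\xi_{l,i}}\\
&=\sum_{l,i}(\tau\tens h)\big((1\tens b_l^*b_l)q_{ii}\big)=|E|\dim_\cM(\cM X),
\end{align*}
which is \eqref{dim-eq}.

Let $S\subseteq I$ be finite, let $\varps>0$, and choose $F\subseteq F'$ as in Theorem \ref{criteria} (ii). Take any $T\in\MM_{n,n'}(\cN\odot W_S)$ and put $r=\dim_\cM(\cM^nT)\leq n$. The matrix $T$ defines an $\cN$-linear map $(\cN\odot W_F)^n\to(\cN\odot W_{F'})^{n'}$. Applying \eqref{dim-eq} to its kernel and its range, we obtain
\[
n|F|\leq|F|\dim_\cM\big(\cM\ker_{\cN\odot W_F}(T)\big)+|F'|\,r .
\]
Since $\dim_\cM\ker_\cM(T)=n-r$ and $|F'|<(1+\varps)|F|$, this gives
\begin{align}\label{uniform-eq}
\dim_\cM\big(\ker_\cM(T)\big/\cM\ker_{\cN\odot W_F}(T)\big)\leq\varps r\leq\varps n .
\end{align}
For $\cN=\CC$ this is (iv).

As $\varps$ is arbitrary, \eqref{tor-eq} and \eqref{uniform-eq} show that $\dim_\cM\Tor_1^\cA(\cM,Z)=0$ for every finitely presented $\cA$-module $Z$. Every module is a direct limit of finitely presented ones, $\Tor$ commutes with direct limits, and a direct limit of zero-dimensional modules is zero-dimensional. Hence the same holds for all $Z$. Dimension shifting then takes care of the higher degrees, and (ii) follows.

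Finally, the reduced $C^*$-algebra of a coamenable compact quantum group is nuclear \cite{BT}. Together with the case $\cN=\CC$ of (ii), this proves (v).

\begin{center}\textsc{Part II}\end{center}
Clearly (ii) implies (iii), and (v) implies (vi) by Theorem \ref{exact-thm}. It remains to show that (iii), (iv) and (vi) all fail when $\GG$ is not coamenable. Apply Theorem \ref{embedding-thm} with $\varps=\frac12$, and let $S$ be the resulting finite set. Each of the matrices $T$ provided by that theorem has size $n\times n'$ with $n'\leq n/2$. By additivity of the dimension function,
\begin{align}\label{kernel-eq}
\dim_\cM\ker_\cM(T)\geq n-n'\geq\frac n2 ,
\end{align}
where $\cN=\CC$ in parts (i) and (ii) of that theorem.

Let $\cN$ be any $\mathrm{II}_1$-factor. The matrix in Theorem \ref{embedding-thm} (iii) has $\ker_\cA(T)=0$. By \eqref{tor-eq} and \eqref{kernel-eq}, its cokernel $Z$ satisfies $\dim_\cM\Tor_1^\cA(\cM,Z)\geq n/2$. So (iii) fails.

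If $\GG$ is centrally exact, the same reasoning applies to the matrix in Theorem \ref{embedding-thm} (i), and it shows that $M$ is not dimension flat over $A_0$. So (vi) fails.

Lastly, for each finite $F\subseteq I$, Theorem \ref{embedding-thm} (ii) gives $T\in\MM_{n,n'}(W_S)$ with $\ker_{W_F}(T)=0$. By \eqref{kernel-eq}, no $F$ meets the requirement of uniform dimension flatness for this $S$ and $\varps=\frac14$. So (iv) fails.
\end{proof}

For a centrally exact quantum group, dimension flatness either holds or fails by an infinite amount.

\begin{cor}\label{infinite-cor}
Let $\GG$ be centrally exact with tracial Haar state. If $\GG$ is not coamenable, there is a left ideal $J\subseteq A_0$ with
\[
\dim_M\Tor_1^{A_0}(M,A_0/J)=\infty .
\]
\end{cor}

\begin{proof}
By Theorem \ref{embedding-thm} (i), some free module $X=A_0^{n'}$ contains a copy of $X\oplus X$. Iterating, we find a free submodule $X'\subseteq X$ of countably infinite rank. Then $\Tor_1^{A_0}(M,X/X')$ is the kernel of a map from a free $M$-module of infinite rank to $M^{n'}$, so it has infinite dimension. The module $X/X'$ has a finite filtration with cyclic subquotients. By the long exact $\Tor$-sequence, one of these has the required property.
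\end{proof}

It was shown in \cite[6.6, 6.7]{kyed} that, in the coamenable case, injective maps between finitely generated projective $A_0$-modules stay injective over $M$, and that regular elements of $A_0$ stay regular in $M$. At the level of matrices we have the following converse.

\begin{cor}
Let $\GG$ be centrally exact with tracial Haar state. If $\GG$ is not coamenable, then for every $\varps>0$ there are $n\in\NN$ and a self-adjoint $X\in\MM_n(A_0)$ which is not a zero-divisor in $\MM_n(A_0)$ and satisfies $\dim_M\ker_M(X)\geq(1-\varps)n$.
\end{cor}

\begin{proof}
Take $T$ from Theorem \ref{embedding-thm} (i) and put $X=TT^*$. If $z\in A_0^n$ and $zX=0$, then $(zT)(zT)^*=0$. Hence $zT=0$, and so $z=0$. Being self-adjoint, $X$ is therefore not a zero-divisor from either side. Moreover, $\ker_M(X)$ contains $\ker_M(T)$, which has dimension at least $n-n'$.
\end{proof}

\begin{rem}
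We do not know whether central exactness can be omitted from condition (vi). It is used only in Theorem \ref{embedding-thm} (i), to find one size $k$ that works for all $\alpha\in I$. Without it, our construction gives matrices whose size may depend on the finite set $F$, as in Theorem \ref{embedding-thm} (ii).
\end{rem}

\section{Examples}\label{example-section}

If $\GG$ is the dual of a countable discrete group $\Gamma$, then all $n_\alpha$ equal one and $\GG$ is centrally exact. The equivalence of (i) and (vi) in Theorem \ref{main-thm} is then L{\"u}ck's conjecture which, as explained in the introduction, also follows from \cite{bartholdi}. No random matrices are needed in this case. Indeed, we may take $u$ diagonal, and then each $P_\alpha$ is a coordinate projection of rank less than $m$. Any $m\times d$ Vandermonde matrix with distinct nodes is therefore transversal to all of them.

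\subsection{Examples arising from monoidal equivalence}

Exactness of $A_\red$ is preserved under monoidal equivalence \cite[6.1]{VV}. Corollary \ref{ring-cor} therefore applies to every compact quantum group that is monoidally equivalent to a coamenable one. Within such an equivalence class, the strong rank condition singles out exactly the coamenable members.

This includes the free orthogonal quantum groups $A_o(n)$ with $n\geq3$. They have tracial Haar state and exact reduced $C^*$-algebra \cite{VV}, and they are not coamenable \cite{banica}. All their $L^2$-Betti numbers vanish \cite{vergnioux,CHT}, so the trivial module does not detect the failure of dimension flatness. By Corollary \ref{infinite-cor}, some other cyclic module $Z$ has $\dim_M\Tor_1^{A_0}(M,Z)=\infty$.

\subsection{Examples arising from inclusions and crossed products}

The algebra $A_0$ is flat over each of its Hopf subalgebras \cite{chirvasitu}, so a matrix that is injective over such a subalgebra stays injective over $A_0$. Suppose that $A_0$ contains, as a Hopf $*$-subalgebra, the Hopf algebra of a centrally exact quantum group that is not coamenable. Then $A_0$ fails the strong rank condition. If moreover $h$ is a trace, then $M$ is not dimension flat over $A_0$. No exactness assumption on $\GG$ itself is needed for this.

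As an illustration, let a countable discrete group $\Gamma$ act on a centrally exact compact quantum group $\HH$ with tracial Haar state, and let $\GG$ be the crossed product considered in \cite[Section 7]{kyed}. Its Hopf algebra contains both $\CC\Gamma$ and the Hopf algebra of $\HH$. It is shown in \cite{kyed} that $\GG$ is coamenable when $\Gamma$ is amenable and $\HH$ is coamenable. Combining this with the observation above, we conclude that $M$ is dimension flat over $A_0$ if and only if $\Gamma$ is amenable and $\HH$ is coamenable.

\end{document}
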